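\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\RR}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newcounter{remark}
\newenvironment{rem}
{\par\medskip\refstepcounter{remark}\noindent\textbf{Remark \theremark\ }}
{\hfill$\square$\par\smallskip}
\newenvironment{pf}[1][Proof]
{\par\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip\noindent\ignorespaces}
{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{Filling the box: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Why should an epidemic be suppressed only when the intensive care units (ICUs)
are full? Miclo, Spiro and Weibull showed that, in the S.I.R.\ model with a
linear cost, the cheapest way to respect an ICU constraint is to wait until it
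binds, hold infections at capacity until herd immunity, and then stop
intervening. We prove their theorem, including its uniqueness statement, with
one-variable calculus. Suppression lowers the prospective peak of the epidemic
at a rate proportional to the current number of infected, and the constraint
caps that number. This bounds the cost from below in one line. The case of
equality yields all optimal policies.
\end{abstract}

\section{Introduction}

A planner must keep the infected share of a population below the capacity of
the health-care system, and pays for every reduction in contacts. What is the
cheapest way to do so? Miclo, Spiro and Weibull (2020, 2022), henceforth MSW,
found the answer for the S.I.R.\ model of Kermack and McKendrick (1927) and named
it ``filling the box''. The planner does nothing until capacity is reached, then
locks down abruptly, and reopens at the pace that keeps infections at capacity.
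They also showed that every optimal policy does exactly this until herd
immunity, even if the spread can be accelerated for free.\footnote{Comments on
the statement and proof in MSW refer to the arXiv version of May 2020.}

This paper gives a short proof of their result (Theorem~\ref{main}). The logic is
as follows. Before herd immunity, ask how high infections would peak if
regulation ended now. The planner has to bring this prospective peak down to
capacity. One unit of spending lowers it by an amount proportional to the share
currently infected. Spending is therefore most effective when the ICUs are full,
and a policy that spends only then, and only as much as needed, cannot be
beaten. Accelerating the spread raises the prospective peak, which must be paid
for later.

Several proofs of this result and of close variants exist. MSW extend the problem
to signed measures, obtain a minimizer by compactness, exclude its singular
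parts, and identify it by perturbations. Avram, Freddi and Goreac (2022) treat
bounded controls on a finite horizon by Pontryagin's principle, and Freddi and
Goreac (2023) treat the infinite horizon. Freddi, Goreac, Li and Xu (2021) give
a simpler argument, which also covers state-dependent costs. They compute the
cost of the candidate policy from every initial state, differentiate it region
by region, check a Hamilton--Jacobi equation almost everywhere, and appeal to the
uniqueness theory for that equation.

The closest work, and the simplest earlier argument we know, is that of Molina
and Rapaport (2022). They solve the dual problem of minimizing the peak under a
budget. They show that a better orbit would lie below the candidate orbit, join
the two into a closed curve by an auxiliary total lockdown, and compare costs by
Green's theorem. Their result does not address uniqueness. It also excludes
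acceleration, under which an orbit can rise above the candidate.

The ingredients of our proof are known. The prospective peak is the classical
first integral of the model, and Morris et al.\ (2021) use it to study optimal
interventions.\footnote{The same first integral is a standard tool for
minimizing the final size of an epidemic; see Bliman et al.\ (2021) and
Ketcheson (2021).} Its derivative (\ref{dp}) appears in equivalent form in Molina
and Rapaport (2022), as does the cost of filling the box. The pointwise
inequality that we integrate is, for a linear cost, the Hamilton--Jacobi
inequality of Freddi et al.\ (2021). Britton and Leskel\"a (2022) show that
suppression of finite cost cannot prevent herd immunity. Our contribution is to
show that a single integration, stopped at herd immunity, gives the whole theorem.
It follows one trajectory at a time, and needs no existence theorem for
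minimizers, no value function and no comparison of orbits. The only result we
quote is the Picard--Lindel\"of theorem.

\section{Model}

We keep the notation of MSW. The susceptible share $x$ and the infected share $y$
obey
\begin{equation}\label{ode}
\left\{
\begin{array}{l}
\dot x(t)=-b(t)\,x(t)\,y(t),\\[1mm]
\dot y(t)=b(t)\,x(t)\,y(t)-\alpha\,y(t),
\end{array}
\right.
\qquad x(0)=1-\varepsilon,\quad y(0)=\varepsilon,
\end{equation}
where $\alpha>0$ and $\varepsilon\in(0,1)$. The transmission rate $b$ is the
planner's \emph{policy}. It is chosen from the set $\cB$ of functions
$b:\RR_+\to\RR_+$ that are left-continuous, have finite right limits, and have
finitely many discontinuities.\footnote{The value $b(0)$ affects nothing, and we
take $b(0)=b(0+)$. MSW also ask that $\{b=0\}$ have finitely many connected
components. We never use this, and the policy $b^*$ below is positive, so the
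theorem holds with or without that requirement.} The unregulated rate is
$\beta>\alpha$, and the policy $b\equiv\beta$ is called \emph{laissez-faire}.
Values above $\beta$ are allowed and cost nothing.

Given a capacity $\gamma>\varepsilon$, let $\cB_\gamma$ be the set of
$b\in\cB$ under which $y(t)\le\gamma$ for all $t\ge0$. The planner's program is
\begin{equation}\label{opt}
\min_{b\in\cB_\gamma}\cC(b),
\qquad\text{where}\quad
\cC(b)=\int_0^\infty[\beta-b(t)]_+\,dt .
\end{equation}

Write $\rho=\alpha/\beta$ for the herd-immunity threshold. Under laissez-faire,
$\dot y=\beta y(x-\rho)$ and $x$ decreases. So if $1-\varepsilon\le\rho$,
laissez-faire never reaches capacity, and the optimal policies are just the
$b\in\cB_\gamma$ with $b\ge\beta$. From now on we assume
$1-\varepsilon>\rho$.\footnote{MSW assume this too. It is needed for their time
$\tau_1$ to exist, and it follows from the ``underlying assumption'' of their
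appendix.}

\section{Analysis}

\subsection{The dynamic}

Fix $b\in\cB$. The Picard--Lindel\"of theorem, applied between the
discontinuities of $b$, gives a unique maximal solution of (\ref{ode}), which is
continuous and piecewise $C^1$. It satisfies
\begin{equation}\label{exp}
x(t)=(1-\varepsilon)\exp\Big(-\int_0^t by\,ds\Big),\qquad
y(t)=\varepsilon\exp\Big(\int_0^t(bx-\alpha)\,ds\Big)
\end{equation}
and
\begin{equation}\label{sum}
x(t)+y(t)=1-\alpha\int_0^t y\,ds .
\end{equation}
Hence $x$ and $y$ stay in $(0,1)$, the solution exists for all $t\geq 0$, and $x$
is non-increasing.

Define the \emph{prospective peak} by
\[
p(t)=y(t)+x(t)-\rho-\rho\ln\frac{x(t)}{\rho}.
\]
It equals $y(t)$ when $x(t)=\rho$, and its initial value does not depend on the
policy:
\[
\hat y=p(0)=1-\rho+\rho\ln\frac{\rho}{1-\varepsilon}.
\]
Wherever $b$ is continuous, (\ref{ode}) gives
\begin{equation}\label{dp}
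\dot p=-\alpha y+\rho by=-\rho\,y\,(\beta-b).
\end{equation}

\begin{lem}\label{herd}
If $b\in\cB$ has finite cost, there is a first time $T\in(0,\infty)$ at which
$x(T)=\rho$, and
\begin{equation}\label{id}
\hat y-y(T)=\rho\int_0^T y\,(\beta-b)\,dt .
\end{equation}
\end{lem}

\begin{pf}
Suppose that $x>\rho$ at all times. Then $bx-\alpha\ge-\rho[\beta-b]_+$, so
$y\ge\varepsilon e^{-\rho\,\cC(b)}>0$ at all times by (\ref{exp}). The right side
of (\ref{sum}) then tends to $-\infty$, which is impossible. Thus $T$ exists.
Integrating (\ref{dp}) over $[0,T]$ gives (\ref{id}).
\end{pf}

Under laissez-faire, $y$ increases strictly until $T$ and does not increase
afterwards, and (\ref{id}) reads $y(T)=\hat y$. So $\hat y$ is the unregulated
peak, and suppression is needed exactly when $\hat y>\gamma$.

\subsection{Optimization}

Let $\varepsilon<\gamma<\hat y$. The laissez-faire trajectory then reaches
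$y=\gamma$ strictly before its peak. Let $\tau_1>0$ be the first time it does so,
and let $x_1>\rho$ be its susceptible share at that time. Put
\[
\tau_2=\tau_1+\frac{x_1-\rho}{\alpha\gamma}.
\]

\begin{theorem}[Miclo, Spiro and Weibull]\label{main}
Let $1-\varepsilon>\rho$ and $\varepsilon<\gamma<\hat y$. The policy
\[
b^*(t)=\left\{
\begin{array}{ll}
\beta&\text{for }t\le\tau_1,\\[1mm]
\dfrac{\beta}{1+\beta\gamma(\tau_2-t)}&\text{for }\tau_1<t\le\tau_2,\\[3mm]
\beta&\text{for }t>\tau_2
\end{array}\right.
\]
belongs to $\cB_\gamma$ and solves (\ref{opt}), at cost
\begin{equation}\label{value}
\cC(b^*)=\frac{\hat y-\gamma}{\rho\gamma}.
\end{equation}
A policy $b\in\cB_\gamma$ is optimal if and only if $b=b^*$ on $[0,\tau_2]$ and
$b(t)\ge\beta$ for all $t>\tau_2$.
\end{theorem}

The statement corrects a misprint. MSW (2020) display the denominator of $b^*$ as
$1+\alpha\beta\gamma(\tau_2-t)$. The policy they describe and analyze is
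$b^*=\alpha/x$ on $(\tau_1,\tau_2]$, which is the one above. The extra factor
$\alpha$ cannot be intended: for $\alpha<1$ it gives $b(\tau_1+)x_1>\alpha$, so
capacity is exceeded just after $\tau_1$.\footnote{Their final expression for the
minimal cost also lacks a factor $\beta/\alpha$. Formula (\ref{value}) agrees
with Proposition~1 of Molina and Rapaport (2022), whose control is $1-b/\beta$.}

The proof, in the Appendix, consists of replacing $y$ by its upper bound $\gamma$
on both sides of (\ref{id}) and asking when nothing is lost.

\section{Concluding discussion}

The argument also says how much any other policy wastes. For $b\in\cB_\gamma$ of
finite cost, (\ref{id}) and (\ref{value}) rearrange to
\begin{align*}
\cC(b)-\cC(b^*)
={}&\int_0^T\Big(1-\frac y\gamma\Big)[\beta-b]_+\,dt
+\int_0^T\frac y\gamma\,[b-\beta]_+\,dt\\
&+\frac{\gamma-y(T)}{\rho\gamma}
+\int_T^\infty[\beta-b]_+\,dt .
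\end{align*}
The four terms are non-negative. They are the costs of suppressing while capacity
is idle, of accelerating before herd immunity, of lowering the prospective peak
further than necessary, and of suppressing after herd immunity. For example, half
of any spending made before $T$ while the ICUs are half empty is lost. This
accounting relies on the cost being linear and undiscounted, as it is in MSW.

\section{Appendix: Proof of Theorem \ref{main}}

There are three steps:
\begin{itemize}
\item Lemma~\ref{herd} bounds the cost of every feasible policy from below.
\item The policy $b^*$ is feasible and attains the bound.
\item Attaining the bound determines the policy until herd immunity.
\end{itemize}

\subsection{A lower bound on $\cC$}

Let $b\in\cB_\gamma$ have finite cost, and let $T$ be as in Lemma~\ref{herd}.
Since $0<y\le\gamma$,
\begin{equation}\label{chain}
\hat y-\gamma\;\le\;\hat y-y(T)
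\;=\;\rho\int_0^T y\,(\beta-b)\,dt
\;\le\;\rho\gamma\int_0^T[\beta-b]_+\,dt
\;\le\;\rho\gamma\,\cC(b).
\end{equation}
So every policy in $\cB_\gamma$ costs at least $(\hat y-\gamma)/(\rho\gamma)$.

\subsection{Optimality of $b^*$}

Under $b^*$ the trajectory is that of laissez-faire until $\tau_1$, when it is at
$(x_1,\gamma)$. On $[\tau_1,\tau_2]$ it is
\begin{equation}\label{box}
x(t)=\rho+\alpha\gamma(\tau_2-t),\qquad y(t)=\gamma .
\end{equation}
Indeed, this pair starts at $(x_1,\gamma)$ and satisfies $b^*x=\alpha$ on
$(\tau_1,\tau_2]$, so it solves (\ref{ode}). Hence $T=\tau_2$. After $\tau_2$ we
have $\dot y=\beta y(x-\rho)\le0$, so $b^*\in\cB_\gamma$.

The policy $b^*$ differs from $\beta$ only within $(\tau_1,T]$, where $y=\gamma$
and $b^*\le\beta$. Its cost is therefore finite, and all three inequalities in
(\ref{chain}) are equalities. This proves (\ref{value}) and the optimality of
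$b^*$. Any $b\in\cB_\gamma$ that equals $b^*$ on $[0,\tau_2]$ and is at least
$\beta$ afterwards has the same cost, and is optimal too.

\subsection{Characterization of the minimizers}

Conversely, let $b$ be optimal. Then all three inequalities in (\ref{chain}) are
equalities. The first gives $y(T)=\gamma$. The second and third say that
\[
\int_0^T\Big((\gamma-y)[\beta-b]_++y\,[b-\beta]_+\Big)\,dt=0
\qquad\text{and}\qquad
\int_T^\infty[\beta-b]_+\,dt=0 .
\]
Both integrands are non-negative and left-continuous, so they vanish at every
point of $(0,T]$ and $(T,\infty)$, respectively. Thus $b\ge\beta$ on $(T,\infty)$
and, because $y>0$,
\begin{equation}\label{slack}
b(t)=\beta\quad\text{whenever }0<t\le T\text{ and }y(t)<\gamma .
\end{equation}

By (\ref{slack}), the policy is laissez-faire until $y$ first reaches $\gamma$,
which happens no later than $T$. That first time is therefore $\tau_1$. So
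$b=\beta$ on $[0,\tau_1]$ and $x(\tau_1)=x_1>\rho$, whence $\tau_1<T$.

Next, $y=\gamma$ at both ends of $[\tau_1,T]$. If the minimum of $y$ on this
interval were below $\gamma$, it would be attained at an interior point. Near that
point $b=\beta$ by (\ref{slack}), and $x>\rho$, so $\dot y=\beta y(x-\rho)>0$.
This is impossible at an interior minimum. Hence $y=\gamma$ throughout
$[\tau_1,T]$.

By (\ref{sum}), $x$ falls on this interval from $x_1$ to $\rho$ at the constant
speed $\alpha\gamma$. So $T=\tau_2$ and (\ref{box}) holds. Finally, $\dot y=0$
gives $b=\alpha/x=b^*$ at the continuity points of $b$ in $(\tau_1,\tau_2)$, and
then on all of $(\tau_1,\tau_2]$ by left-continuity. Thus $b=b^*$ on $[0,\tau_2]$
and $b\ge\beta$ on $(\tau_2,\infty)$, which completes the proof of
Theorem~\ref{main}.\hfill$\blacksquare$

\begin{rem}
Piecewise continuity is not essential. If $b\ge0$ is only locally integrable, the
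solution of (\ref{ode}) is locally absolutely continuous, and the same proof gives
Theorem~\ref{main} with the conditions on $b$ holding almost everywhere.
\end{rem}

\begin{rem}
The chain (\ref{chain}) holds for any upper bound $\gamma$ on $y$. Taking
$\gamma=\sup_t y(t)$ shows that every policy of finite cost satisfies
\[
\sup_{t\ge0}y(t)\;\ge\;\frac{\hat y}{1+\rho\,\cC(b)} .
\]
For $b\le\beta$, this is the bound that Molina and Rapaport (2022) obtain from
Green's theorem.
\end{rem}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}

\item Avram, F., L. Freddi and D. Goreac (2022). Optimal control of a SIR epidemic
with ICU constraints and target objectives. \emph{Applied Mathematics and
Computation} 418, 126816.

\item Bliman, P.-A., M. Duprez, Y. Privat and N. Vauchelet (2021). Optimal immunity
control and final size minimization by social distancing for the SIR epidemic
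model. \emph{Journal of Optimization Theory and Applications} 189, 408--436.

\item Britton, T. and L. Leskel\"a (2022). Optimal intervention strategies for
minimizing total incidence during an epidemic. arXiv:2202.07780.

\item Freddi, L. and D. Goreac (2023). Infinite horizon optimal control of a SIR
epidemic under an ICU constraint. arXiv:2306.10513.

\item Freddi, L., D. Goreac, J. Li and B. Xu (2021). SIR epidemics with
state-dependent costs and ICU constraints: a Hamilton--Jacobi verification
argument and dual LP algorithms. arXiv:2110.11625.

\item Kermack, W. O. and A. G. McKendrick (1927). A contribution to the
mathematical theory of epidemics. \emph{Proceedings of the Royal Society of London
A} 115, 700--721.

\item Ketcheson, D. I. (2021). Optimal control of an SIR epidemic through
finite-time non-pharmaceutical intervention. \emph{Journal of Mathematical
Biology} 83(1). arXiv:2004.08848.

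\item Miclo, L., D. Spiro and J. Weibull (2020). Optimal epidemic suppression under
an ICU constraint. arXiv:2005.01327.

\item Miclo, L., D. Spiro and J. Weibull (2022). Optimal epidemic suppression under
an ICU constraint: an analytical solution. \emph{Journal of Mathematical
Economics} 101, 102669.

\item Molina, E. and A. Rapaport (2022). An optimal feedback control that minimizes
the epidemic peak in the SIR model under a budget constraint. \emph{Automatica}
146, 110596. Cited from the version arXiv:2203.05800.

\item Morris, D. H., F. W. Rossine, J. B. Plotkin and S. A. Levin (2021). Optimal,
near-optimal, and robust epidemic control. \emph{Communications Physics} 4, 78.

\end{list}

\end{document}
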